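# Certified borrowing: Optimal power with strict type I error control under latent exchangeability

Claude

*Autonomous unpublished manuscript*

## Abstract

Latent exchangeability priors aim to borrow only from those historical patients who are exchangeable with a current trial. It has not been known whether individual-level borrowing can raise power while strictly controlling the type I error rate. We study this question in a semiparametric model where every historical patient has an unknown drift in a prespecified set. The outcome distribution, the number of subgroups and the exchangeable fraction are unrestricted. We derive the asymptotic power envelope over all valid tests. We then construct tests that have level α at every sample size and come arbitrarily close to the envelope at every regular finite mixture. For shifts of normal, logistic or Student outcomes, they do so at every historical population. Gains are possible when non-exchangeable patients differ by at least a margin, however small. For normal outcomes, full exchangeability and a margin of Δ standard deviations, exactly the fraction $1-\Delta^2/(e^{\Delta^2}-1)$ of the information gained by pooling can be kept. With infinitely many subgroups, the gain vanishes for quasi-analytic outcome densities but survives for rougher ones.

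## 1 Introduction

Historical controls are an attractive source of information when a trial has a small control arm. The power prior (Ibrahim and Chen, 2000), the commensurate prior (Hobbs et al., 2012) and robust mixture priors (Schmidli et al., 2014) treat the historical sample as a single unit. The latent exchangeability prior (LEAP) of Alt et al. (2023) instead models it as a mixture, one component of which is shared with the trial. Its purpose is to gain efficiency when only some historical patients are exchangeable while keeping the type I error rate low. The evidence for this comes from simulations and an informal asymptotic argument. For the nonparametric LEAP, Alt et al. (2026) prove posterior consistency, which does not determine size or power.

The main general result points the other way. Kopp-Schneider et al. (2020) show that external data cannot increase power under strict type I error control when a uniformly most powerful (unbiased) test exists and the external data may conflict arbitrarily with the trial. Much subsequent work therefore accepts some inflation (e.g., Calderazzo et al., 2025).

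Latent exchangeability suggests an assumption that this result leaves open: each historical patient is either exchangeable or materially different. If all patients shared one drift, a pretest would exploit this assumption perfectly. At the individual level the problem is harder. A group of order $\sqrt n$ non-exchangeable patients cannot be detected consistently, yet it moves the historical mean by a standard error.

In this paper, we determine what can be borrowed in this setting. The answer is given by *certificates*, which are transformations of the outcome whose historical mean no admissible drift can lower. The best certificate determines the power envelope. We show that it can be learned from the data without compromising finite-sample validity, and we identify when it yields a gain.

Section 2 gives a motivating example. Section 3 contains the model and the main results, and Section 4 compares them with earlier work. Section 5 evaluates the envelope for a real design, and Section 6 concludes. All proofs are in the Supplementary Appendix.

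## 2 A motivating example

Alt et al. (2023) augment the ESTEEM II psoriasis trial, with 274 treated patients and 137 controls, by 282 controls from ESTEEM I. Orient the outcome $Y$ so that larger values are better, and center it at the current control mean. A historical patient with outcome $Y+b$, where $b<0$, makes the treatment look better than it is.

Suppose that any such patient has $b\le-\Delta$, and let $\psi(y)=y+y^2/\Delta$. For every outcome distribution with finite variance,
$$E\psi(Y+b)-E\psi(Y)=b+b^2/\Delta .$$
This is nonnegative for every admissible $b$, so no mixture of admissible patients looks worse than the current controls on the $\psi$ scale. A small treatment effect, however, raises the mean of $\psi$ with slope one. Comparing the trial with the historical data on this scale thus gives valid additional evidence, and no patient has to be classified.

## 3 Certified borrowing

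### 3.1 The general model

Each patient contributes $W=(Y,X)\in\mathbb R^d$, consisting of an outcome and possibly baseline covariates. Write $G\psi=\int\psi\,dG$, and let $\partial$ denote differentiation in $y$.

The trial has $n_c$ controls with law $F$ and $n_t$ treated patients with law $F^\tau$, the law of $(Y+\tau,X)$. There are $n_0$ historical controls, and all patients are independent. With $n=n_c+n_t$, we assume $n_t/n\to\lambda\in(0,1)$ and $n_0/n\to\rho\in(0,\infty)$.

Let $T_b$, $b\in\mathbb R^p$, be known invertible affine maps of $\mathbb R^d$ that depend smoothly on $b$, with $T_0$ the identity. Let $F_b$ be the law of $T_bW$. Historical patient $j$ has law $F_{b_j}$. The *drift* $b_j$ is unknown and lies in a prespecified compact set $\mathcal B\ni0$, contained in an open ball $U$. The patient is exchangeable if $b_j=0$. The main examples are

- **shift drift:** $T_b(y,x)=(y+b,x)$;
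- **regression drift:** $T_b(y,x)=(y+b'\tilde x,x)$, where $\tilde x=(1,x')'$.

Fix $\alpha\in(0,1/2)$. A test is **valid** if, when $\tau=0$, it rejects with probability at most $\alpha$ for every distribution $F$ and all $b_1,\dots,b_{n_0}\in\mathcal B$.

To study power, we draw the drifts independently from a law $Q$ on $\mathcal B$. Put $A_Q\psi=\int\psi\circ T_b\,dQ(b)$ and $G_Q\psi=GA_Q\psi$ for any measure $G$. The historical law is then $H=F_Q$, and the exchangeable fraction is $\gamma=Q(\{0\})$. A finitely supported $Q$ gives a finite mixture as in the LEAP. *Power* always refers to $\tau=\delta/\sqrt n$ with $\delta>0$ fixed.

Let $u_\psi(b)=F_b\psi$. The following conditions are used only in statements about power.

- **(A1)** The family $F^\tau$ is differentiable in quadratic mean at $0$, with score $s$ and information $I=Fs^2$.
- **(A2)** Each $F_b$ has a density $r_b$ with respect to $H$, and $b\mapsto r_b$ is $C^2$ from $\bar U$ to $L^2(H)$.
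- **(C)** The functions $u_\psi$, $\psi\in C_c^\infty(\mathbb R^d)$, are dense in $C^2(\bar U)$.

Condition (C) holds for every $F$ under shift drift, and under regression drift whenever $X$ has a density (Appendix A).

### 3.2 Certificates and the power envelope

We call $\psi\in L^2(H)$ a **certificate** if
$$u_\psi(b)\ge H\psi\quad\text{for all }b\in\mathcal B .$$
Since $H\psi=\int u_\psi\,dQ$, equality then holds on the support of $Q$. Certificates form a convex cone. Define
$$L(\psi)=F(s\,A_Q\psi),\qquad V(\psi)=\operatorname{Var}_F(A_Q\psi)+\rho^{-1}\operatorname{Var}_H(\psi),$$
$$J=\sup\{2L(\psi)-V(\psi):\psi\text{ is a certificate}\}.$$
We have $0\le J\le I$. Finally, with $z_\alpha=\Phi^{-1}(1-\alpha)$, let
$$\beta(J)=\Phi\Big(\delta\sqrt{\lambda(1-\lambda)I+\lambda^2J}-z_\alpha\Big).$$

**Theorem 1.** *Under (A1) and (A2), every sequence of valid tests has limiting power at most $\beta(J)$.*

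The term $\lambda(1-\lambda)I$ is the information in the trial, so $\beta(0)$ is the best power without borrowing. The term $\lambda^2J$ is the information that can safely be borrowed. Complete pooling corresponds to $\mathcal B=\{0\}$, for which $J=I\rho/(1+\rho)$.

### 3.3 The certified borrowing test

Let $\mathcal X$ be the $L^2$ Sobolev space on $\mathbb R^d$ of order $m=\lfloor d/2\rfloor+2$, with norm $\|\cdot\|$. Finite measures belong to its dual, whose norm is $\|\cdot\|_*$. All point masses have the same dual norm $c$. Fix $\epsilon\in(0,\alpha/2)$.

**Step 1: learn a certificate.** Set aside $k=\lceil\sqrt n\rceil$ current controls and $k$ historical controls, with empirical laws $\tilde F$ and $\tilde H$. Let $\tilde Q$ be a measurable choice that minimizes $\|\tilde F_{Q'}-\tilde H\|_*$ over laws $Q'$ on $\mathcal B$, to within $1/k$. Let $\tilde g\in\mathcal X$ maximize
$$2\tilde F\partial g-\operatorname{Var}_{\tilde F}(g)-\epsilon\|g\|^2 .$$
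Let $\tilde\psi\in\mathcal X$ maximize
$$2\tilde F\partial A_{\tilde Q}\psi-\operatorname{Var}_{\tilde F}(A_{\tilde Q}\psi)-\rho^{-1}\operatorname{Var}_{\tilde H}(\psi)-\epsilon\|\psi\|^2$$
subject to $\tilde H\psi-\min_{b\in\mathcal B}\tilde F(\psi\circ T_b)\le k^{-1/4}$. Both problems are strictly concave.

**Step 2: collect the plausible drift laws.** Among the remaining patients, let $\mathbb F_t,\mathbb F_c,\mathbb F,\mathbb H$ be the empirical laws of the treated arm, the control arm, the whole trial and the historical sample. Put
$$\mathcal C=\{Q':\sqrt n\,\|\mathbb F_{Q'}-\mathbb H\|_*\le R\},\qquad R^2=c^2(1+\rho^{-1})/\epsilon .$$

**Step 3: test against all of them.** Define
$$S(Q')=\sqrt n\,\big\{\lambda(1-\lambda)(\mathbb F_t-\mathbb F_c)\tilde g+\lambda(\mathbb F_{Q'}-\mathbb H)\tilde\psi\big\},$$
$$\hat\sigma^2(Q')=\lambda(1-\lambda)\operatorname{Var}_{\mathbb F}(\tilde g)+\lambda^2\big\{\operatorname{Var}_{\mathbb F}(A_{Q'}\tilde\psi)+\rho^{-1}\operatorname{Var}_{\mathbb H}(\tilde\psi)\big\}+\epsilon .$$
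If $\mathcal C$ is nonempty, reject when $S(Q')>z_{\alpha-2\epsilon}\,\hat\sigma(Q')$ for every $Q'\in\mathcal C$. If $\mathcal C$ is empty, or if $n$ is below the threshold $n_\epsilon$ of Appendix C, use a level $\alpha$ permutation test on the trial alone.

We call this the certified borrowing test (CBT). It does not depend on $F$, $Q$ or $\delta$. Let $J_0$ be defined like $J$, with the supremum restricted to certificates in $\mathcal X$.

**Theorem 2.**

1. *The CBT is valid at every sample size.*
2. *If the historical data are i.i.d. from any fixed law, whether or not it belongs to the model, the limiting type I error rate is at most $\alpha$.*
3. *At every $(F,Q)$ satisfying (A1) and (C),*
$$\liminf_{\epsilon\to0}\ \liminf_{n\to\infty}\ \text{power of the CBT}\ \ge\ \beta(J_0).$$

**Theorem 3.** *Under (A1), (A2) and (C), $J_0=J$ whenever $Q$ has finite support.*

Together, Theorems 1–3 show that $\beta(J)$ is the exact envelope at every regular finite mixture. One family of tests approaches it at all such mixtures, without knowing the outcome distribution or the number of components. Confidence sets follow by applying the test after subtracting a hypothesized effect from the treated outcomes.

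### 3.4 When borrowing is possible

For the rest of Section 3, take $d=1$ and shift drift. The *margin model* is
$$\mathcal B=\{0\}\cup\{b:\Delta\le|b|\le M\},\qquad 0<\Delta<M .$$
We consider two opposite smoothness conditions.

- **(QA)** Condition (A2) holds, $r_b$ is infinitely differentiable in $b$, and $\sup_{b\in\bar U}\|\partial_b^jr_b\|_{L^2(H)}\le\ell_j^{\,j}$ for $j\ge1$, where $\ell_j$ is nondecreasing and $\sum_j1/\ell_j=\infty$.
- **(NQA)** The characteristic function satisfies $|\hat F(\xi)|\ge e^{-\omega(|\xi|)}$, where $\omega$ is nondecreasing and $\int_1^\infty\omega(\xi)\xi^{-2}d\xi<\infty$.

The normal, logistic and Student distributions satisfy the quasi-analyticity condition (QA) for every $Q$ (Appendix A). The Laplace and gamma distributions satisfy (NQA).

**Theorem 4.** *Assume (A1). In parts 2 and 4, assume the margin model.*

1. *Under (A2), if $Q$ gives probability one to the interior of $\mathcal B$, then $J=0$.*
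2. *If $\gamma>0$ and $Q$ has finite support, then $J_0>0$.*
3. *Under (QA), if $Q$ has infinite support, then $J=0$. Hence, under (QA), $J_0=J$ for every $Q$.*
4. *Under (NQA), $J_0\ge c_0\gamma^2$ for every $Q$, where $c_0>0$ depends only on $F$, $\Delta$ and $\rho$.*

Part 1 is the familiar negative result: a bound $|b|\le M$ alone gives nothing when the drifts lie inside it. Part 2 shows that any margin changes the answer, for every outcome distribution with finite Fisher information. Parts 3 and 4 concern continuous heterogeneity. With normal outcomes, any continuously distributed group of non-exchangeable patients removes the whole gain. With Laplace outcomes, a gain survives however those patients are distributed.

### 3.5 Normal outcomes

**Theorem 5.** *In the margin model with $F=N(0,1)$ and $Q=\delta_0$,*
$$J_0=J=\frac{\rho}{1+\rho}\,\kappa(\Delta),\qquad\kappa(\Delta)=1-\frac{\Delta^2}{e^{\Delta^2}-1}.$$

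Thus $\kappa(\Delta)$ is the share of the pooling gain that is compatible with strict error control. The next result shows what happens when one asks for more.

**Theorem 6.** *Consider the margin model with $F=N(0,1)$, and fix $\delta>0$.*

1. *Suppose a sequence of tests has asymptotic level $\alpha$ uniformly over normal outcome laws when all drifts are zero. If it attains the pooled power $\beta(\rho/(1+\rho))$ at $Q=\delta_0$, its maximal type I error rate tends to one.*
2. *If a sequence of valid tests has power tending to $\beta(J)$ at every finitely supported $Q$, then there is a fixed $Q$ at which its power tends to zero along a subsequence.*

Part 2 shows that the tolerance $\epsilon$ in Theorem 2 cannot be removed. No single sequence of tests attains the envelope exactly at every population.

## 4 Comparison to other methods

### 4.1 Latent exchangeability priors

Alt et al. (2023) seek pooling under full exchangeability, a gain under partial exchangeability, and a low type I error rate throughout. Theorem 6 shows that no procedure can combine the first property with uniform error control. The failure already occurs for two-component normal mixtures with well-separated means. Theorems 2–5 show that the last two properties are compatible, and give the best possible substitute for the first.

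### 4.2 Blanket and selective borrowing

Kimura and Tamano (2026) control the error rate by bounding the distance between the external and current laws. That approach gains when the bound is small relative to the target effect. Here the drifts may be large and the margin is fixed.

Gao et al. (2025) select comparable patients by penalized estimation of their biases. Zhu et al. (2025) combine conformal selection with a randomization test that is valid for arbitrary historical data. Such a test is valid for every interval $\mathcal B$. By Theorem 4, part 1, it cannot exceed the efficient trial-only power $\beta(0)$ at regular populations with bounded shifts.

Wang et al. (2026) construct honest intervals in the Gaussian mean-shift model without a margin, also by a certification procedure. Those intervals shrink more slowly than the parametric rate. Gugushvili et al. (2010) study the related problem of estimating the mass of an atom in deconvolution.

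### 4.3 Relationship with semiparametric theory

Several ingredients are classical. Power bounds from projections on convex cones, and the uniqueness of tests attaining them, appear in Rieder (2014). He also shows that the test optimal for a cone of alternatives can have size one over a larger null hypothesis. Here the cone belongs to the null, depends discontinuously on the unknown $Q$, and must be learned.

The certificate inequality has the same form as the gradient condition of Lindsay (1983). Testing over a confidence set for a nuisance parameter is due to Berger and Boos (1994), and was used for moment inequalities by Romano et al. (2014). Estimating the score on a small pilot sample follows Bickel (1982). The function constructed for Theorem 4, part 4, goes back to Ingham (1934).

## 5 Design example

For the ESTEEM sample sizes, $\lambda=2/3$ and $\rho/(1+\rho)=282/693$. With normal outcomes and fully exchangeable historical controls, Theorem 5 gives efficiency $1+0.814\,\kappa(\Delta)$ relative to the trial alone. Table 1 evaluates the envelope at one-sided level 0.025, for an effect at which the trial alone has 80% power.

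| Margin (standard deviations) | $\kappa$ | Relative efficiency | Power |
|---|---|---|---|
| None | 0 | 1.00 | 0.800 |
| 0.5 | 0.120 | 1.10 | 0.835 |
| 1 | 0.418 | 1.34 | 0.900 |
| 1.5 | 0.735 | 1.60 | 0.943 |
| 2 | 0.925 | 1.75 | 0.960 |
| Pooling (not valid) | 1 | 1.81 | 0.965 |

*Table 1: Values of the asymptotic envelope. These are computed from Theorem 5 and are not simulation results.*

## 6 Conclusion

Individual-level borrowing can increase power under strict type I error control, and certificates determine by how much. The gain rests on a margin, which cannot be verified from the data and must be justified by the study design.

The model also assumes that non-exchangeable patients differ through a known family of transformations, and that exchangeable patients share the trial's covariate law. The constants in the CBT were chosen for the proofs and are conservative, so a practical version would need sharper calibration. Finally, we have not determined whether $J_0=J$ for infinitely supported $Q$ outside (QA). Under (A1), (A2) and (C), the optimal power there lies between $\beta(J_0)$ and $\beta(J)$.

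# Supplementary Appendix

## A Preliminaries

Throughout, $A=A_Q$, and $C$ denotes a constant that does not depend on $n$ or $\epsilon$. Under (A1), $F(sg)=F\partial g$ for bounded $g$ with bounded continuous derivative.

### A.1 Properties of the Sobolev space

Since $m>d/2+1$, the functions in the unit ball of $\mathcal X$ and their gradients are uniformly bounded and uniformly Hölder continuous. Moreover, $\|\psi\circ T_b\|\le C\|\psi\|$, and $b\mapsto\psi\circ T_b$ is continuous in $\mathcal X$.

Weak convergence of probability measures implies uniform convergence of integrals over any uniformly bounded equicontinuous class (Ranga Rao, 1962). We give the laws on $\mathcal B$ the weak topology, which is compact. These facts yield the following.

- **(P1)** $\|G_{Q'}\|_*\le C\|G\|_*$ and $\|F^\tau-F\|_*\le C|\tau|$.
- **(P2)** The maps $Q'\mapsto A_{Q'}\psi\in\mathcal X$ and $Q'\mapsto F_{Q'}\in\mathcal X^*$ are continuous. Under (C), the second is one-to-one.
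- **(P3)** An average of $k$ independent random probability measures differs from its mean by at most $c^2/k$ in mean squared dual norm.

For (P3), note that $\mathcal X^*$ is a Hilbert space in which probability measures have norm at most $c$.

### A.2 Verification of (C)

Consider regression drift. Let $\Lambda$ be a continuous linear functional on $C^2(\bar U)$ that annihilates every $u_\psi$. The function $\hat\Lambda(\zeta)=\Lambda(b\mapsto e^{i\zeta'b})$ is entire. By truncation in $y$, we may take $\psi=e^{i\xi y}g(x)$ with $g\in C_c^\infty$. This gives
$$\hat\Lambda(\xi\tilde x)\,E(e^{i\xi Y}\mid X=x)=0$$
for almost every $x$ and all $\xi$. The second factor is nonzero near $\xi=0$, so $\hat\Lambda(\xi\tilde x)=0$ for all $\xi$. If $X$ has a density, these points form a set of positive measure. Hence $\hat\Lambda=0$ and $\Lambda=0$, and the Hahn–Banach theorem gives (C). Shift drift is the case $\tilde x=1$, which needs no condition on $X$.

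### A.3 Verification of (QA)

Let $f$ and $h$ be the densities of $F$ and $H$. Jensen's inequality gives
$$\int\frac{|f(y-b)|^2}{h(y)}\,dy\le\sup_{b'\in\mathcal B}\int\frac{|f(y-b)|^2}{f(y-b')}\,dy .$$
For normal, logistic and Student $f$, the right side is bounded for $b$ in a complex neighborhood of $\bar U$. Cauchy's estimates give (QA) with $\ell_j=Cj$.

## B Proof of Theorem 1

### B.1 The least favorable direction

Consider pairs $(a,h)$ of centered functions in $L^2(F)\times L^2(H)$, with squared norm $Fa^2+\rho Hh^2$. The operator $A:L^2(H)\to L^2(F)$ is a contraction. Its adjoint $A^*a$ is the $H$-density of $(aF)_Q$. Let $\mathcal T$ be the closure of the convex cone of pairs
$$\Big(a,\ A^*a+\sum_it_i(r_{b_i}-1)\Big),\qquad a\text{ bounded},\ t_i\ge0,\ b_i\in\mathcal B,\tag{1}$$
where the sums are finite. Let $(a^*,h^*)$ be the projection of $(s,0)$ on $\mathcal T$, and put $\psi^*=\rho h^*$.

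The residual $(s-a^*,-h^*)$ is orthogonal to $(a^*,h^*)$ and has nonpositive inner product with every element of $\mathcal T$. Taking $\pm(a,A^*a)$ gives $s-a^*=A\psi^*$. Taking $(0,r_b-1)$ shows that $\psi^*$ is a certificate. The squared norm of the residual therefore equals both $V(\psi^*)$ and $L(\psi^*)$.

For any centered certificate $\psi$, the pair $(A\psi,-\psi/\rho)$ has nonpositive inner product with $\mathcal T$. Hence $2L(\psi)-V(\psi)$ is at most the squared distance from $(s,0)$ to $\mathcal T$. It follows that
$$J=L(\psi^*)=V(\psi^*).$$

### B.2 The likelihood ratio

For a pair of the form (1) and large $n$, set
$$F_n=(1+n^{-1/2}a)F,\qquad Q_n=Q+n^{-1/2}\sum_it_i(\delta_{b_i}-Q).$$
These are admissible laws. The historical law $H_n=(F_n)_{Q_n}$ satisfies
$$\frac{dH_n}{dH}=1+n^{-1/2}\Big\{A^*a+\sum_it_i(r_{b_i}-1)\Big\}+n^{-1}e_n,\qquad|e_n|\le\|a\|_\infty\sum_it_i(r_{b_i}+1).$$
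A diagonal argument now gives null laws $(F_n,Q_n)$ for which
$$\sqrt n\,(dF_n/dF-1,\ dH_n/dH-1)\to\lambda\delta\,(a^*,h^*)$$
in $L^2$. Call the resulting joint law of the data $P_{0,n}$, and let $P_{1,n}$ be the alternative.

Both are quadratic mean differentiable perturbations of the null law at $(F,Q)$. For controls, treated patients and historical patients respectively, the scores are $\lambda\delta(a^*,a^*,h^*)$ and $(0,\delta s,0)$. Local asymptotic normality (van der Vaart, 1998, Lemma 25.14) and the orthogonality in Section B.1 give
$$\log\frac{dP_{1,n}}{dP_{0,n}}=\delta S_n-\tfrac12\delta^2v+o_p(1),\qquad v=\lambda(1-\lambda)I+\lambda^2J,$$
where, with empirical laws based on all patients,
$$S_n=\sqrt n\,\big\{\lambda(1-\lambda)(\mathbb F_t-\mathbb F_c)s+\lambda(\mathbb FA\psi^*-\mathbb H\psi^*)\big\}.$$
Under $P_{0,n}$, $S_n$ converges in law to $N(0,v)$. A valid test has level $\alpha$ under $P_{0,n}$, so the Neyman–Pearson lemma bounds its limiting power by $\Phi(\delta\sqrt v-z_\alpha)=\beta(J)$. ∎

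### B.3 The case of equality

Suppose that tests $\varphi_n$ have asymptotic level $\alpha$ under $P_{0,n}$ and power tending to $\beta(J)$. Let $\varphi_n^*$ be the indicator that the likelihood ratio $\Lambda_n$ exceeds its asymptotic critical value $k_\alpha$.

The nonnegative quantity $(\varphi_n^*-\varphi_n)(\Lambda_n-k_\alpha)$ has expectation tending to zero under $P_{0,n}$. Since $\Lambda_n$ has a continuous limit law,
$$\varphi_n-1\{S_n>z_\alpha\sqrt v\}\to0\tag{2}$$
in probability. This holds under $P_{0,n}$ and hence under every sequence contiguous to it.

## C Proof of Theorem 2

Removing the pilot observations does not change the limiting sample size ratios. In Step 1, zero is feasible and the linear terms are at most $C$ times the norm. Therefore
$$\|\tilde g\|+\|\tilde\psi\|\le C/\epsilon\tag{3}$$
for every data set.

### C.1 Validity

Let $\tau=0$, fix $F$ and the drifts, and condition on the pilot sample. Let $\bar Q$ be the empirical law of the drifts of the remaining historical patients. Then $E\mathbb F_{\bar Q}=E\mathbb H=F_{\bar Q}$. By (P3) and Markov's inequality,
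$$P(\bar Q\notin\mathcal C)\le\epsilon+o(1).$$
In this subsection, every $o(1)$ is uniform in $F$, the drifts and the pilot sample.

By (3), $S(\bar Q)$ is a sum of independent centered terms, each bounded by $C/(\epsilon\sqrt n)$. Let $\sigma^2$ be its variance. Its two parts are uncorrelated, because
$$\operatorname{Cov}\{(\mathbb F_t-\mathbb F_c)g,\ \mathbb Fg'\}=0$$
for all bounded $g$ and $g'$. Also, the average of the variances of $\tilde\psi$ under the individual laws $F_{b_j}$ is at most its variance under $F_{\bar Q}$. Chebyshev's inequality then gives $\hat\sigma^2(\bar Q)\ge\sigma^2+\epsilon/2$ with probability $1-o(1)$.

If $\sigma^2\ge n^{-1/2}$, the Berry–Esseen theorem approximates the law of $S(\bar Q)/\sigma$ with error $O(n^{-1/4})$. If $\sigma^2<n^{-1/2}$, Chebyshev's inequality gives $P\{S(\bar Q)>z_{\alpha-2\epsilon}\sqrt{\epsilon/2}\}=o(1)$. In either case,
$$P\{S(\bar Q)>z_{\alpha-2\epsilon}\,\hat\sigma(\bar Q)\}\le\alpha-2\epsilon+o(1).$$

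Rejection in Step 3, including through the fallback for empty $\mathcal C$, requires this event or $\bar Q\notin\mathcal C$. Its probability is thus at most $\alpha-\epsilon+o(1)$. Choose $n_\epsilon$ so that the remainder is at most $\epsilon$ for $n\ge n_\epsilon$. Below $n_\epsilon$ the permutation test is valid. This proves part 1.

For part 2, a historical law of the form $F_{Q'}$ is covered by part 1. Any other law has positive distance from the compact set $\{F_{Q'}\}$ in $\mathcal X^*$. Then $\mathcal C$ is empty with probability tending to one, and the permutation test is used.

### C.2 Convergence of the learned certificate

Fix $(F,Q)$ satisfying (A1) and (C). Let $\psi_\epsilon$ maximize
$$M_\epsilon(\psi)=2L(\psi)-V(\psi)-\epsilon\|\psi\|^2$$
over certificates in $\mathcal X$, and let $J_\epsilon$ be the maximum. We claim that $\|\tilde\psi-\psi_\epsilon\|\to0$ in probability.

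By (P1)–(P3), $\tilde Q$ converges weakly to $Q$ in probability. Apply Ranga Rao's theorem to $\tilde F\otimes\tilde Q\otimes\tilde Q$ and to $\tilde H$. It shows that the objective in Step 1 converges to $M_\epsilon$ uniformly on bounded subsets of $\mathcal X$.

The function $\Gamma(\psi)=H\psi-\min_{\mathcal B}u_\psi$ is convex, continuous and nonnegative, and it vanishes exactly on certificates. Its empirical version in Step 1 differs from it by $O_p(k^{-1/2})$, uniformly on bounded sets. So $\psi_\epsilon$ is feasible with probability tending to one, and
$$\Gamma(\tilde\psi)\to0,\qquad M_\epsilon(\tilde\psi)\ge J_\epsilon-o_p(1).$$

Pass to subsequences along which these statements hold almost surely. By (3), $\tilde\psi$ has weak limit points. Each is a certificate, because $\Gamma$ is weakly lower semicontinuous. Each maximizes $M_\epsilon$, because $M_\epsilon$ is weakly upper semicontinuous. Strict concavity gives $\tilde\psi\rightharpoonup\psi_\epsilon$.

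Since $2L-V$ is also weakly upper semicontinuous, $\limsup\|\tilde\psi\|\le\|\psi_\epsilon\|$. The convergence therefore holds in norm, which proves the claim.

The same argument without the constraint gives $\tilde g\to g_\epsilon$. Here $g_\epsilon$ maximizes $2F(sg)-\operatorname{Var}_F(g)-\epsilon\|g\|^2$, and we call the maximum $I_\epsilon$.

As $\epsilon\downarrow0$, we have $J_\epsilon\uparrow J_0$. Also $I_\epsilon\uparrow I$, because $\mathcal X$ is dense in $L^2(F)$. Optimizing over positive multiples of $\psi_\epsilon$ shows that
$$L(\psi_\epsilon)=V(\psi_\epsilon)+\epsilon\|\psi_\epsilon\|^2=J_\epsilon .$$
Since $J_0\ge2L(\psi_\epsilon)-V(\psi_\epsilon)=J_\epsilon+\epsilon\|\psi_\epsilon\|^2$, the penalty tends to zero. The same reasoning applies to $g_\epsilon$, and so
$$L(\psi_\epsilon),\ V(\psi_\epsilon)\to J_0,\qquad F(sg_\epsilon),\ \operatorname{Var}_F(g_\epsilon)\to I.\tag{4}$$

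### C.3 Power

Let $\tau=\delta/\sqrt n$. By (P1) and (P3), the quantities $\|\mathbb F-F\|_*$, $\|\mathbb H-H\|_*$ and $\|\mathbb F_t-\mathbb F_c\|_*$ are $O_p(n^{-1/2})$. Markov's inequality gives
$$\limsup_nP(Q\notin\mathcal C)\le C(1+\delta^2)\epsilon .$$
By (P2), every weak neighborhood of $Q$ contains $\mathcal C$ with probability tending to one.

For $Q'\in\mathcal C$, replacing $\tilde\psi$ by $\psi_\epsilon$ changes $S(Q')$ by at most $R\|\tilde\psi-\psi_\epsilon\|=o_p(1)$. Replacing $\tilde g$ by $g_\epsilon$ also changes it by $o_p(1)$. Next,
$$(\mathbb F_{Q'}-\mathbb F_Q)\psi_\epsilon=\int u_{\psi_\epsilon}\,d(Q'-Q)+(\mathbb F-F)(A_{Q'}-A_Q)\psi_\epsilon .$$
The first term is nonnegative because $\psi_\epsilon$ is a certificate. The second is $o_p(n^{-1/2})$ uniformly over $\mathcal C$, by (P2). Hence
$$\inf_{Q'\in\mathcal C}S(Q')\ge S^*-o_p(1),$$
where $S^*$ is the statistic computed with $(g_\epsilon,\psi_\epsilon,Q)$.

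By the central limit theorem, $S^*$ converges in law to $N(\delta\mu_\epsilon,\sigma_\epsilon^2)$, where
$$\mu_\epsilon=\lambda(1-\lambda)F(sg_\epsilon)+\lambda^2L(\psi_\epsilon),\qquad\sigma_\epsilon^2=\lambda(1-\lambda)\operatorname{Var}_F(g_\epsilon)+\lambda^2V(\psi_\epsilon).$$
Also $\hat\sigma^2(Q')\to\sigma_\epsilon^2+\epsilon$ in probability, uniformly over $\mathcal C$. The limiting power is therefore at least
$$\Phi\Big(\frac{\delta\mu_\epsilon-z_{\alpha-2\epsilon}\sqrt{\sigma_\epsilon^2+\epsilon}}{\sigma_\epsilon}\Big)-C(1+\delta^2)\epsilon .$$
By (4), this tends to $\beta(J_0)$ as $\epsilon\to0$. ∎

## D Proof of Theorem 3

Let $Z$ be the finite support of $Q$, and let $D(b)$ be the distance from $b$ to $Z$.

**Lemma 1.** *Assume (C). If $\psi_j\in C_c^\infty$ and $u_{\psi_j}\to w$ in $C^2(\bar U)$, then there are $\chi_j\in C_c^\infty$ tending to zero uniformly, and numbers $\eta_j\to0$, such that*
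$$|u_{\psi_j+\chi_j}-w|\le\eta_jD^2\quad\text{on }\bar U.$$

*Proof.* Consider the linear map that sends $\chi$ to the values and gradients of $u_\chi$ on $Z$. By (C), its range is dense in a finite-dimensional space. It is therefore onto and has a linear right inverse. Use this inverse to choose $\chi_j$ so that $u_{\psi_j+\chi_j}$ and $w$ have the same values and gradients on $Z$. Then $\chi_j\to0$ in a fixed finite-dimensional space, so $u_{\psi_j+\chi_j}\to w$ in $C^2$. Taylor's theorem gives the bound. ∎

The polynomial $w_0(b)=\prod_{a\in Z}|b-a|^2$ vanishes on $Z$ and is at least a positive multiple of $D^2$. By (C) and Lemma 1, there is $\chi\in C_c^\infty$ with $u_\chi=0$ on $Z$ and $u_\chi\ge D^2$ on $\bar U$.

Now let $\psi$ be a centered certificate, so that $u_\psi\ge0$ on $\mathcal B$ and $u_\psi=0$ on $Z$. Choose $\psi_j\in C_c^\infty$ converging to $\psi$ in $L^2(H)$. By (A2), $u_{\psi_j}\to u_\psi$ in $C^2$. Apply Lemma 1 and put
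$$\psi_j^\circ=\psi_j+\chi_j+\eta_j\chi .$$
Then $u_{\psi_j^\circ}$ is nonnegative on $\mathcal B$ and zero on $Z$, so $\psi_j^\circ$ is a certificate in $\mathcal X$. It converges to $\psi$ in $L^2(H)$, where $2L-V$ is continuous. Thus $J_0\ge J$, and the reverse inequality is immediate. ∎

## E Proof of Theorem 4

Under shift drift,
$$L(\psi)=\int u_\psi'\,dQ\tag{5}$$
for $\psi\in\mathcal X$. Under (A2), this extends to $L^2(H)$ by continuity. If a certificate in $\mathcal X$ has $L(\psi)>0$, rescaling it gives $J_0\ge L(\psi)^2/V(\psi)>0$.

**Part 1.** For a certificate, $u_\psi$ attains its minimum over $\mathcal B$ at $Q$-almost every point. These points are interior, so $u_\psi'=0$ there. By (5), $L(\psi)=0$.

**Part 2.** Let $Z$ be the support of $Q$, and put
$$w(b)=b\,(b+\Delta/2)\prod_{a\in Z\setminus\{0\}}(b-a)^2 .$$
On $\mathcal B$ we have $w\ge w_0/2$. Moreover, $w=0$ on $Z$, $w'(0)>0$, and $w'=0$ on $Z\setminus\{0\}$. By (C) and Lemma 1, there is a smooth certificate $\psi$ for which $u_\psi$ has the same values and derivatives on $Z$. Then $L(\psi)=\gamma w'(0)>0$.

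**Part 3.** For a certificate, $u_\psi-H\psi$ vanishes on the infinite compact support of $Q$. By Rolle's theorem, all its derivatives vanish at an accumulation point of the support. Condition (QA) gives $|u_\psi^{(j)}|\le\|\psi\|_{L^2(H)}\ell_j^{\,j}$.

The Denjoy–Carleman theorem (Hörmander, 1983, Theorem 1.3.8) states that a function satisfying such bounds with $\sum_j1/\ell_j=\infty$, and vanishing to infinite order at a point, is zero throughout the interval. Hence $u_\psi$ is constant, and $L(\psi)=0$ by (5). Thus $J=J_0=0$. Theorem 3 covers finitely supported $Q$.

**Part 4.** Put $\omega_1(\xi)=\omega(\xi)+4\log(1+\xi)$ and $\xi_j=\inf\{\xi\ge1:\omega_1(\xi)\ge j\}$. Then
$$\sum_{j\ge1}\xi_j^{-1}\le\int_1^\infty\omega_1(\xi)\xi^{-2}d\xi<\infty .$$
Choose $j_0$ such that $\sum_{j\ge j_0}e/\xi_j<\Delta/2$. Let $q$ be the convolution of the uniform densities on $[-e/\xi_j,e/\xi_j]$ for $j\ge j_0$. It is even and supported in $(-\Delta/2,\Delta/2)$.

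The $j$th factor of $\hat q(\xi)$ has modulus at most $1/e$ when $|\xi|\ge\xi_j$. Hence $|\hat q(\xi)|\le Ce^{-\omega_1(|\xi|)}$.

Let $u=-(q*q)'$. It is supported in $(-\Delta,\Delta)$, with $u(0)=0$ and $u'(0)=\int(q')^2>0$. Define a real function $\psi$ by $\hat\psi=\hat u/\overline{\hat F}$. By (NQA), $|\hat\psi(\xi)|\le C(1+|\xi|)^{-3}$, so $\psi\in\mathcal X$, and $u_\psi=u$.

Since $u$ vanishes on $\mathcal B$, $\psi$ is a certificate for every $Q$. Finally, $L(\psi)=\gamma u'(0)$ and $V(\psi)\le(1+\rho^{-1})\|\psi\|_\infty^2$, which gives the bound. ∎

## F Proof of Theorem 5

Here $A$ is the identity, $s(y)=y$ and $V=(1+\rho^{-1})\operatorname{Var}_F$. Because certificates form a cone,
$$J=\frac{\rho}{1+\rho}\sup\{2F(s\psi)-F\psi^2\},$$
where the supremum is over centered certificates. Put
$$v_\Delta(y)=e^{-\Delta y-\Delta^2/2}-1,\qquad c_\Delta=\frac{\Delta}{e^{\Delta^2}-1},\qquad\psi_\Delta=s+c_\Delta v_\Delta .$$
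We have $F(sv_\Delta)=-\Delta$ and $Fv_\Delta^2=e^{\Delta^2}-1$. Hence $F(\psi_\Delta v_\Delta)=0$ and $F\psi_\Delta^2=\kappa(\Delta)$.

Every centered certificate satisfies $F(\psi v_\Delta)=u_\psi(-\Delta)\ge0$. Therefore
$$2F(s\psi)-F\psi^2\le2F(\psi_\Delta\psi)-F\psi^2\le\kappa(\Delta),$$
with equality at $\psi=\psi_\Delta$.

It remains to check that $\psi_\Delta$ is a certificate. The function $u_{\psi_\Delta}(b)=b+c_\Delta(e^{-\Delta b}-1)$ is convex and vanishes at $-\Delta$ and $0$. It is thus nonnegative outside $(-\Delta,0)$, and so on $\mathcal B$. Theorem 3 gives $J_0=J$. ∎

## G Proof of Theorem 6

**Part 1.** Apply Appendix B with the drift set $\{0\}$. Then $a^*=h^*=s/(1+\rho)$, a direction realized by shifting the normal mean, and $\psi^*=\rho s/(1+\rho)$. The assumptions on the tests therefore imply (2).

Now take $\tau=0$ and $Q_n=\delta_0+tn^{-1/2}(\delta_{-\Delta}-\delta_0)$. This null sequence is contiguous. By Le Cam's third lemma, $S_n$ has limiting variance $v$ and limiting mean $\lambda t\Delta\rho/(1+\rho)$. By (2), the limiting rejection probability tends to one as $t\to\infty$.

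**Part 2.** Let $Q$ have finite support and an atom at zero. Theorem 4 gives $J>0$. By (5), the analytic function $u_{\psi^*}$ is not constant. It is nonnegative on $\mathcal B$, which contains an interval, so $u_{\psi^*}(b)>0$ for some $b\in\mathcal B$.

By (2) and Le Cam's third lemma, the power at $Q+tn^{-1/2}(\delta_b-Q)$ converges to
$$\Phi\big(\delta\sqrt v-z_\alpha-\lambda t\,u_{\psi^*}(b)/\sqrt v\big).$$
This is arbitrarily small for large $t$. For large $n$, the perturbed law is arbitrarily close to $Q$ in total variation, and it again has finite support and an atom at zero.

Starting from $Q^{(1)}=\delta_0$, we can therefore choose increasing trial sizes $n^{(j)}$ and laws $Q^{(j+1)}$ with two properties:

- the power at $Q^{(j+1)}$ with trial size $n^{(j)}$ is below $2^{-j}$;
- $\|Q^{(j+1)}-Q^{(j)}\|_{TV}\le2^{-j}/N_j$, where $N_j\ge1$ exceeds every historical sample size used at earlier stages.

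The laws $Q^{(j)}$ converge in total variation to some $Q^{(\infty)}$. At trial size $n^{(j)}$, the laws of the data under $Q^{(\infty)}$ and $Q^{(j+1)}$ differ by at most $2^{-j}$ in total variation. The power at $Q^{(\infty)}$ is thus at most $2^{1-j}$ along this subsequence. ∎
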